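\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\sfA}{\mathsf{A}}

\title{Dynamic assignment: there is an equilibrium, but it is hard to get anywhere near it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuum of users cross a road network over time, and each of them wants a quickest route given the congestion created by the others. This dynamic assignment problem is known to have an equilibrium. In practice one looks for it with iterative heuristics. They are judged by their relative gap, which compares the total travel time with the total that the users would get from their quickest routes.

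We determine the best gap that can be guaranteed in polynomial time, for every link model satisfying five natural assumptions. Let $\rho$ be the supremum of the factors by which congestion can slow down an arc. Ignoring congestion altogether puts every user within a factor $\rho$ of a quickest route. We prove that it is PPAD-hard to achieve any factor $\alpha<\rho$, even in total, and even for a set of users who drive only one percent of the mileage.

For Vickrey's bottleneck, the kinematic wave model and the linear arc performance model, $\rho$ is infinite. Hence no constant relative gap, however large, can be guaranteed for them unless all problems in PPAD can be solved in polynomial time. The same construction shows that, in every link model, the total travel times of two equilibria can differ by any factor below $\rho$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dynamic equilibrium assignment}
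Consider a network on which users travel from origins to destinations, leaving at given times. The time spent on an arc depends on the traffic that entered it earlier, so the quickest route of each user depends on the routes of the others. The \emph{dynamic equilibrium assignment} problem asks for a choice of routes that nobody regrets. Meunier and Wagner \cite{MW} describe it as two questions: does an equilibrium exist, and how can it be found? They treat the first one for all arc travel time functions obeying a short list of axioms (see also Zhu and Marcotte \cite{ZM}, Bressan and Han \cite{BH}, and Cominetti, Correa and Larr\'e \cite{CCL}). The present paper treats the second one, in a similar generality.

The static problem is a convex program (Beckmann, McGuire and Winsten \cite{BMW}). For the dynamic problem with point queues, one origin-destination pair and constant demand, an equilibrium can be built phase by phase \cite{KS,CCL}, each phase can be computed in strongly polynomial time \cite{thin}, and the travel times are unique \cite{OSV}. Applications involve many origin-destination pairs. There may then be several equilibria (Iryo \cite{Iryo}), and the algorithms in use are heuristics, stopped when their relative gap seems small enough \cite{primer}. The hardness results in the literature that we know of concern other settings, such as atomic players \cite{HMRT} or static games with user-specific costs \cite{KW}. They leave open whether a better algorithm, or a better link model, could guarantee a small gap.

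\subsubsection{Supply}
A \emph{flow} is a finite atomless measure on the time axis $\R$, with compact support. A \emph{link model} is a map $t$ that gives the time $t(Y)(h)$ needed to cross a road when one enters at time $h$ and the inflow is $Y$. It must satisfy the five assumptions of Subsection \ref{sub:time}: continuity, free flow and finiteness, fifoness, causality and stationarity. The unit of time is the time needed to cross an empty road. The \emph{congestion ratio} of the model is
\[
\rho:=\sup_{Y,h}\,t(Y)(h)\in[1,+\infty].
\]
A \emph{network} is an acyclic directed graph in which every arc has a rational \emph{width} $w>0$, to be thought of as a number of lanes. The travel time on such an arc is $t(Y/w)(h)$. Thus all arcs are copies of the same road, and differ only in width. These restrictions make our lower bounds stronger.

\subsubsection{Demand}
A \emph{step flow} is a flow whose density is piecewise constant, with finitely many rational values and breakpoints. An \emph{instance} is a network together with a step flow $Q_{od}$ of departures for each of some origin-destination pairs $od$. The set $R_{od}$ of \emph{routes} of such a pair consists of all directed paths from $o$ to $d$, and is nonempty. The users of a pair with a single route are \emph{captive}.

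An \emph{assignment} is a family $\X=(X_r)$ of flows with $\sum_{r\in R_{od}}X_r=Q_{od}$ for all pairs. It is a \emph{step assignment} if all the $X_r$ are step flows. An assignment determines the travel time $t_r(\X)(h)$ of each route $r$ for each departure time $h$ (Subsection \ref{sub:flow}). We put $t^*_{od}(\X)(h):=\min_{r\in R_{od}}t_r(\X)(h)$.

\subsubsection{Equilibrium}
The usual measure of the distance to equilibrium is the following one.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Equilibrium and relative gap}

\smallskip
The total travel time and the total shortest path time of $\X$ are
\[
\TT(\X):=\sum_r\int t_r(\X)\,dX_r,\qquad \SP(\X):=\sum_{od}\int t^*_{od}(\X)\,dQ_{od}.
\]
The \emph{relative gap} is $\TT(\X)/\SP(\X)-1$. An \emph{equilibrium} is an assignment with gap $0$.
\end{minipage}}
\medskip

A user who takes the route $r\in R_{od}$ at time $h$ is \emph{$\alpha$-satisfied} if $t_r(\X)(h)\le\alpha\, t^*_{od}(\X)(h)$. The \emph{mileage} of a set of users is the integral, over these users, of the number of arcs of their routes.

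\subsection{Main results}
The crudest method ignores congestion and sends every user along a route with fewest arcs. Each arc takes between $1$ and $\rho$ units of time, so every user is then $\rho$-satisfied and $\TT\le\rho\,\SP$. Our main theorem says that no efficient algorithm has a better guarantee.

\begin{theorem}\label{thm:main}
Fix a link model, a number $\alpha$ with $1<\alpha<\rho$, and $\delta\in(0,1)$. Given an instance, it is PPAD-hard to find a step assignment $\X$ with at least one of the following properties:
\begin{enumerate}
\item[(a)] $\TT(\X)\le\alpha\,\SP(\X)$;
\item[(b)] the $\alpha$-satisfied users account for a fraction at least $\delta$ of the total mileage.
\end{enumerate}
This holds even if the number of routes of each pair is bounded by a constant and the widths belong to a fixed finite set.
\end{theorem}

The three classical models have $\rho=+\infty$ (Section \ref{sec:appl}).

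\begin{corollary}\label{cor}
For Vickrey's bottleneck model, for the Lighthill--Whitham--Richards model with entrance queues, and for the linear arc performance model, it is PPAD-hard to find a step assignment with relative gap at most $C$, whatever the constant $C>0$.
\end{corollary}

Changing the link model does not help. If PPAD is intractable, the only model for which every positive gap can be reached in polynomial time is the one without congestion. The same ratio governs uniqueness, and here no complexity assumption is involved.

\begin{theorem}\label{thm:two}
For every link model and every $\alpha<\rho$, some instance has two equilibria $\X,\X'$ with $\TT(\X')>\alpha\,\TT(\X)$.
\end{theorem}

This is also sharp: at equilibrium, a user whose destination is $n$ arcs away spends between $n$ and $\rho n$ units of time.

The proof of Theorem \ref{thm:main} has two parts. We first show that, in every link model with congestion, captive traffic can observe the choices of the other users, evaluate a Boolean circuit, and obstruct routes according to the result. All this costs a negligible part of the total travel time. We then design circuits that leave open, for almost every pair, only one route, which almost nobody has chosen. Since an equilibrium exists, such circuits must fail on some assignments. We arrange that each failure reveals an approximate fixed point of a hard Brouwer map.

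Equilibria in which a fraction of the players may be unsatisfied were introduced by Babichenko, Papadimitriou and Rubinstein \cite{BPR}. Rubinstein \cite{Rub} proved that they are hard to find in succinct games when this fraction is small, and we start from his theorem on Brouwer maps. A proof of the PCP conjecture of \cite{BPR} has recently been announced \cite{PCP}; we do not use it. We borrow the purification gate of Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM}, and the idea of outvoting badly digitized samples from \cite{DGP,CDT}. The iteration in Lemma \ref{lem:round} is inspired by the partial coloring walks of discrepancy theory \cite{Ban}.

\subsection{Organization of the paper}
Section \ref{sec:tools} fixes notation and states the two results we import. Section \ref{sec:model} gives the assumptions and draws from them three facts about single roads and chains of roads. In Section \ref{sec:comp} these facts are used to program a network (Proposition \ref{prop:prog}). Theorems \ref{thm:main} and \ref{thm:two} are proved in Section \ref{sec:hard}. Section \ref{sec:appl} checks the assumptions for the classical models.

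\section{Main tools and notations}\label{sec:tools}

\subsection{Flows and norms}
We write $|Y|$ for the mass of a flow $Y$, and $Y|_h$ for its restriction to $(-\infty,h]$. The distance between two flows is
\[
\|Y-Y'\|:=\sup_h\big|Y(-\infty,h]-Y'(-\infty,h]\big|.
\]
Step flows are dense. Since flows have no atoms, weak convergence to a flow implies convergence for this distance. The flows dominated by a given step flow form a compact set, by the Arzel\`a--Ascoli theorem.

We write $[n]:=\{1,\dots,n\}$. For vectors indexed by a finite set, $\E$ is the average of the coordinates, products are taken coordinatewise, and $\|x\|_2:=(\E x^2)^{1/2}$. The point of $[a,b]$ nearest to $x$ is denoted by $[x]_a^b$.

\subsection{Rubinstein's theorem}
A search problem is PPAD-hard if every problem of the class PPAD, for instance finding a Nash equilibrium of a bimatrix game, reduces to it in polynomial time.

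\begin{theorem}[{\cite[Theorem 3.2]{Rub}}]\label{thm:rub}
There is a constant $\varepsilon_0>0$ for which the following problem is PPAD-hard. Given a circuit describing a map $f:[0,1]^n\to[0,1]^n$ that is $1/\varepsilon_0$-Lipschitz for $\|\cdot\|_2$, find $z$ with $\|f(z)-z\|_2\le\varepsilon_0$.
\end{theorem}

We use the description of $f$ only to evaluate it, in polynomial time, with inverse polynomial accuracy.

\subsection{The Littlewood--Offord inequality}
\begin{theorem}[Erd\H{o}s \cite{Erd}]\label{thm:erd}
Let $u_1,\dots,u_q$ be reals with $|u_j|\ge b>0$, and let $\xi_1,\dots,\xi_q$ be independent uniform signs. The probability that $\sum_j\xi_ju_j$ lies in a given open interval of length $2b$ is at most $2^{-q}\binom{q}{\lfloor q/2\rfloor}\le q^{-1/2}$.
\end{theorem}

\section{Model}\label{sec:model}

\subsection{Arc travel time function}\label{sub:time}
A link model associates with each flow $Y$ a continuous function $t(Y):\R\to\R$. The exit time is $H(Y)(h):=h+t(Y)(h)$.

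\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Assumptions on the link model}

\begin{assumption}\label{a:cont}\textup{[Continuity]}
If $\|Y_n-Y\|\to0$, then $t(Y_n)\to t(Y)$ uniformly on compact sets.
\end{assumption}

\begin{assumption}\label{a:fin}\textup{[Free flow and finiteness]}
There is a continuous nondecreasing function $\varphi$ with $\varphi(0)=1$ such that
$1\le t(Y)(h)\le\varphi\big(Y[h-\varphi(|Y|),h]\big)$.
\end{assumption}

\begin{assumption}\label{a:fifo}\textup{[Fifoness]}
$H(Y)$ is nondecreasing, and $H(Y)(h)<H(Y)(h')$ if $Y[h,h']>0$.
\end{assumption}

\begin{assumption}\label{a:caus}\textup{[Causality]}
$t(Y)(h)=t(Y|_h)(h)$.
\end{assumption}

\begin{assumption}\label{a:stat}\textup{[Stationarity]}
Translating $Y$ in time translates $t(Y)$ by the same amount.
\end{assumption}
\end{minipage}}
\medskip

Assumptions \ref{a:cont}, \ref{a:fifo} and \ref{a:caus} are essentially those of \cite{MW}, but we require them only for atomless inflows. Assumption \ref{a:stat} says that the road itself does not change over time. Assumption \ref{a:fin} strengthens the lower and upper bounds of \cite{MW}. It holds as soon as the empty road is the fastest and the travel time is at most $\varphi$ of the volume currently on the road. Indeed, nobody then stays longer than $\varphi(|Y|)$, so this volume is at most $Y[h-\varphi(|Y|),h]$. We do not assume that $t$ is monotone in $Y$, Lipschitz, or computable.

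\subsection{Flowing model}\label{sub:flow}
An assignment is loaded arc by arc, in a topological order. The flow of a route $r$ into its first arc is $X_r$. If an arc of width $w$ receives the total flow $Y$, the flow of each route out of this arc is the image of its inflow under $H(Y/w)$. This image is atomless by Assumption \ref{a:fifo}. The arrival time $h+t_r(\X)(h)$ is obtained by composing the exit time functions along $r$. It is defined for all $h$, whether or not somebody takes $r$ at that time.

The next proposition shows that the problem of Theorem \ref{thm:main} always has solutions. It is a variant of the known existence theorems.

\begin{proposition}\label{prop:ex}
Every instance has an equilibrium, and has step assignments with arbitrarily small gap.
\end{proposition}

\begin{proof}
Images of convergent flows under locally uniformly convergent maps converge weakly. By induction on the arcs, $t_r(\X)$ thus depends continuously on $\X$, uniformly on a compact interval $I$ containing the departure times. Route travel times have a bound $T$ independent of $\X$. Since $h+t_r(\X)(h)$ is nondecreasing, the variation of $t_r(\X)$ on $I$ is at most $V:=T+2|I|$.

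Cut each demand into $q$ consecutive pieces of equal mass, and consider the assignments that split each piece in constant proportions. By Kakutani's theorem, there is one in which each piece uses only routes of least average travel time. This least average exceeds the average of $t^*_{od}$ by at most the largest oscillation of a route travel time on the piece. If each pair has at most $k$ routes, we get
\[
\TT-\SP\le\frac{kV}{q}\sum_{od}|Q_{od}|\le\frac{kV}{q}\,\SP.
\]
Rounding the proportions gives step assignments with small gap. A limit point as $q\to\infty$ is an equilibrium.
\end{proof}

In our hard instances $kV$ is polynomially bounded, so polynomially many pieces suffice for any fixed gap.

\subsection{Sensors, lenses and long roads}
From now until the end of Section \ref{sec:comp}, we fix a link model and rationals $\eta\in(0,1)$ and $\beta$ with
\[
1+2\eta<\beta<\rho.
\]
By Assumptions \ref{a:cont}, \ref{a:caus} and \ref{a:stat}, there is a step flow $Y^\circ$ supported in $(-\infty,0]$ with $t(Y^\circ)(0)>\beta$. Cover its support by consecutive compact intervals $J_1,\dots,J_N\subset(-\infty,0]$ with rational endpoints, each of mass $m:=|Y^\circ|/N$. We take $N$ so large that
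\begin{equation}\label{eq:pattern}
\|Y-Y^\circ\|\le2m\quad\Longrightarrow\quad t(Y)(0)\ge\beta.
\end{equation}
The endpoints of an interval $J$ are denoted by $J^-$ and $J^+$.

The first lemma says that a road can be prepared so as to detect a flow of unknown shape.

\begin{lemma}[Sensor]\label{lem:sensor}
There are a step flow $B$, an interval $J\in\{J_1,\dots,J_N\}$ and $\gamma>0$ such that
\[
t(B+mZ)(0)\ge t(B)(0)+\gamma
\]
for every flow $Z$ supported in $J$ with $\eta\le|Z|\le1$.
\end{lemma}

\begin{proof}
Put $\gamma:=\eta(\beta-1)/(N+1)$, and suppose that every choice of $B$ and $J$ has a counterexample $Z$. By continuity, $Z$ can be taken to be a step flow. Start from $B=0$. For $i=1,\dots,N$ in turn, and as long as $|B|<im$, replace $B$ by $B+mZ$, where $Z$ is a counterexample for $B$ and $J_i$.

After stage $i$, the mass lies in $[im,(i+1)m)$. The final flow therefore satisfies $\|B-Y^\circ\|\le2m$. There have been fewer than $(N+1)/\eta$ additions, and each has increased $t(B)(0)$ by less than $\gamma$. Hence $t(B)(0)<\beta$, which contradicts \eqref{eq:pattern}.
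\end{proof}

We fix such $B$, $J$, $\gamma$, and put $\tau:=t(B)(0)$.

A \emph{background} on an arc is a demand from its tail to its head. A \emph{format} is a triple of reals $a<b<c$. The second lemma says that backgrounds can bring early users together while pushing late users away from them.

\begin{lemma}[Lens]\label{lem:lens}
Let $(a,b,c)$ and $(a',b',c')$ be formats, and let $M>0$. For every sufficiently large $T$, there is a directed path with backgrounds, called a \emph{lens}, with the following property. Whatever flow of mass at most $M$ runs along the path, the exit time function $F$ of the whole path satisfies
\[
F(a)\ge T+a',\qquad F(b)\le T+b',\qquad F(c)\ge T+c'.
\]
\end{lemma}

\begin{proof}
The map $\psi:=H(Y^\circ)-1$ is continuous and nondecreasing, and $\psi(h)\ge h$. The set $O:=\{h:\psi(h)>h\}$ is nonempty, and it is bounded by Assumption \ref{a:fin}. Choose $x,y\in O$ with
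\[
x-\inf O<c-b,\qquad \sup O-y<b'-a'.
\]
Put $\psi_s(h):=\psi(h-s)+s$. Write $T+a'=\theta+n$, with $n$ an integer and $\theta\in[b,b+1)$. We apply a sequence of maps $\psi_s$ to the points $a,b,c$, and denote their current images by $\tilde a,\tilde b,\tilde c$.

As long as $\tilde c\le\theta+c'-a'$, apply $\psi_{\tilde c-x}$. This advances $\tilde c$ by $\psi(x)-x>0$, and it fixes $a$ and $b$. Next, as long as $\tilde a\le\theta$, apply $\psi_{\tilde a-y}$. This advances $\tilde a$ by $\psi(y)-y>0$. It also fixes all points from $\tilde a+\sup O-y$ on, and this number is smaller than $\theta+b'-a'$. By monotonicity, $\tilde b$ stays below $\theta+b'-a'$. We end with
\[
\tilde a>\theta,\qquad \tilde b<\theta+b'-a',\qquad \tilde c>\theta+c'-a'.
\]
These inequalities are strict, so the shifts $s$ may be made rational. The number of steps is bounded independently of $T$, hence is at most $n$ for large $T$.

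Take a path of $n$ arcs of width $w$. For each map $\psi_s$, in order, give one arc the background $wY^\circ$ translated by $s$. The other arcs have no background. The through flow, divided by $w$, has mass at most $M/w$. As $w\to\infty$, the exit time functions of the arcs therefore tend to $\psi_s+1$ or to $h\mapsto h+1$, uniformly on compact sets and uniformly in the through flow. Thus $F(a),F(b),F(c)$ tend to $\tilde a+n,\tilde b+n,\tilde c+n$, and a large $w$ is suitable.
\end{proof}

The third lemma says that even a heavy flow, if left alone, moves almost at free speed in the long run.

\begin{lemma}[Long road]\label{lem:long}
For every $M$ there is a constant $C$ with the following property. Suppose that a path of arcs of width $w$ carries only one flow, which has mass at most $Mw$ and enters the path by time $0$. Then a user who enters by time $0$ has crossed $j$ arcs by time $(1+\eta)j+C$, for every $j$.
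\end{lemma}

\begin{proof}
Choose $\mu_0>0$ with $\varphi(\mu_0)\le1+\eta$, and put $\Delta:=\varphi(M)$ and $n:=\lceil M/\mu_0\rceil$. Choose $h^0\le\dots\le h^n=0$ so that nobody enters before $h^0$ and a mass at most $\mu_0w$ enters in each $[h^{i-1},h^i]$. Let $h^i_j$ be the time at which a user entering at $h^i$ has crossed $j$ arcs. By fifoness, a mass at most $\mu_0w$ enters the next arc in $[h^{i-1}_j,h^i_j]$.

We show that $h^i_j\le(1+\eta)j+2\Delta i$, by induction on $i$ and then on $j$. This is clear if $i=0$ or $j=0$. If $h^i_j-h^{i-1}_j\ge\Delta$, Assumption \ref{a:fin} gives $h^i_{j+1}\le h^i_j+1+\eta$. Otherwise $h^i_{j+1}\le h^i_j+\Delta\le h^{i-1}_j+2\Delta$. In both cases the bound follows. Take $C:=2\Delta n$.
\end{proof}

\section{Computing with traffic}\label{sec:comp}

\subsection{Signals and boxes}
A \emph{signal} in the format $(a,b,c)$ is a nonzero flow through a node, supported in $[a,+\infty)$. Its \emph{value} is $1$ if it is supported in $[a,b]$, and $0$ if it is supported in $[c,+\infty)$. Otherwise it is \emph{undetermined}. By Lemma \ref{lem:lens} and fifoness, a lens converts any format into any other format translated by a large time, and it preserves the values $0$ and $1$. A \emph{standard signal at time $T$} has mass $1$ and format $(T,T+1,T+2)$.

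Users may take any path of the graph. The following definition makes sure that those who carry signals are captive.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Box}

\smallskip
A \emph{box} is a network with some demands, some \emph{input nodes} without entering arcs, and some \emph{output nodes} without leaving arcs. Each input node receives a signal of prescribed mass and format, whose users get a prescribed destination in the box. Each output node delivers a signal of prescribed mass and format, whose users have their origins in the box and no destination yet. We require the following.
\begin{enumerate}
\item[(B1)] Exactly one path joins each input node to the destination of its signal. Exactly one path joins the two ends of each demand internal to the box.
\item[(B2)] Exactly one path joins the origin of a user of an output signal to the set of all output nodes.
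\end{enumerate}
\end{minipage}}
\medskip

A box remains a box if we translate it by a rational time, add a lens before an input or after an output, or merge outputs of the same format by identifying their nodes. Merging adds the masses and preserves a common value. An unused output is disposed of by making its node the destination of its users.

We also obtain a box by plugging outputs of boxes into matching inputs of other boxes, provided that no directed cycle of boxes is formed. Indeed, a path that leaves one of the boxes never returns to it, and by (B2) the users of an output signal can leave their box in only one way.

\subsection{Gates}
Put $c_0:=\varphi(|B|+2m)+1$, so that $c_0>\tau+\gamma$. By continuity, there is a rational $\varepsilon\in(0,1)$ such that $H(B+Y)(\varepsilon)\le\tau+\gamma/2$ whenever $|Y|\le\varepsilon m$.

A \emph{crossing} is an arc of width $M/m$ with the background $(M/m)B$, which is used by two signals. The \emph{writer} has mass $M$ and format $(J^-,J^+,c_0)$. The \emph{reader} has mass at most $\varepsilon M$ and format $(0,\varepsilon,c_0)$. The writer leaves in the format $(J^-,c_0-1,c_0)$, and keeps its value if it has one. We give the outgoing reader the format $(0,\tau+\gamma/2,\tau+\gamma)$. It behaves as follows.
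\begin{itemize}
\item If the writer is $1$, the reader leaves with the value $0$. Indeed, by causality and Lemma \ref{lem:sensor}, the exit time for an entrance at time $0$ is at least $\tau+\gamma$, and fifoness applies.
\item If the reader enters with the value $0$, it leaves with the value $0$, since $c_0>\tau+\gamma$.
\item If the writer is $0$ and the reader enters with the value $1$, it leaves with the value $1$, by causality and the choice of $\varepsilon$.
\end{itemize}
An \emph{inverter} is a crossing whose reader is a new demand, which starts at the tail of the arc and is uniform on $[0,\varepsilon]$. If the writer is determined, the reader leaves with the opposite value.

\begin{lemma}\label{lem:gates}
For every rational mass and every format, there is a box that turns a signal with this mass and format into any given number of standard signals, and preserves the values $0$ and $1$. There are also the following two boxes, with standard inputs and outputs.
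\begin{itemize}
\item \textsc{Nor} has two inputs and one output. The output is $0$ if some input is $1$, and it is $1$ if both inputs are $0$.
\item \textsc{Purify} has one input and two outputs. At least one output is always determined. If the input is determined, both outputs have its value.
\end{itemize}
In all three cases, the outputs can be delivered at any sufficiently late times.
\end{lemma}

\begin{proof}
In each construction, the crossings are linked by lenses and are translated, one after the other, to sufficiently late integer times. Each output ends with a lens. Before any merging, the underlying undirected graph is a tree, which gives (B1). Condition (B2) holds because there is a single output, or because each output comes straight from an inverter of its own.

For the first box, let the input, of mass $M$, be the writer of $n$ successive inverters. Let each of the $n$ readers be the writer of one further inverter. We get $n$ copies of the input. They can be given the mass $1/q$ for any integer $q\ge1/(\varepsilon^2M)$, and this bound does not depend on $n$. Take for $n$ a multiple of $q$, and merge the outputs $q$ at a time. We call this box a \emph{copier}. Thanks to it, the masses and formats of the outputs do not matter in the other two constructions.

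For \textsc{Nor}, let the first input be the writer of an inverter. The reader of this inverter then becomes the reader of a crossing whose writer is the second input.

For \textsc{Purify}, let the input be the writer of an inverter, and divide the reader into two demands, which leave during $[0,\varepsilon/2]$ and $[\varepsilon/2,\varepsilon]$. At the head of the arc, give them respectively the formats
\[
(0,\ \tau+3\gamma/4,\ \tau+\gamma)\qquad\text{and}\qquad(0,\ \tau+\gamma/2,\ \tau+3\gamma/4).
\]
If the input is determined, both have the opposite value. In general, consider the exit time for an entrance at $\varepsilon/2$. If it is at most $\tau+3\gamma/4$, the first signal is $1$ by fifoness. Otherwise the second signal is $0$. Finally, send each of the two signals to an inverter of its own.
\end{proof}

We can give a common integer duration to \textsc{Nor}, to \textsc{Purify}, to the copier with one standard input and two outputs, and to a lens that delays a standard signal. Any Boolean circuit can then be laid out in layers, in polynomial time, with translates of these four fixed pieces. It computes correctly when its inputs are determined. For circuits made of \textsc{And} and \textsc{Or} gates, each written in the usual way with \textsc{Nor}, induction on the gates gives more:
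\begin{enumerate}
\item[(M)] the output is $1$ if the circuit evaluates to $1$ when all undetermined inputs are replaced by $0$, and it is $0$ if the circuit evaluates to $0$ when they are all replaced by $1$.
\end{enumerate}

\subsection{Meters}\label{sub:meter}
Let $U$ be the uniform probability measure on $J$, and let $\mathcal K$ be the compact set of flows $Z\le U$. The \emph{presence} of $Z\in\mathcal K$ is
\[
\pi(Z):=\Big[\tfrac2\gamma\big(t(B+mZ)(0)-\tau\big)-1\Big]_0^1.
\]
This is a continuous function. By Lemma \ref{lem:sensor} and by continuity at $B$, there is an integer $k_0\ge2$ such that
\begin{equation}\label{eq:pi}
\pi(Z)=1\ \text{ if }|Z|\ge\eta,\qquad\qquad\pi(Z)=0\ \text{ if }|Z|\le1/k_0.
\end{equation}

Fix positive integers $\mu$ and $D$. A \emph{meter} observes a flow $\mu Z$, with $Z\in\mathcal K$, on an arc of width $\mu/m$ with the background $(\mu/m)B$. The arc is also used by $D$ new demands, which are uniform on $[0,\varepsilon']$. By causality and fifoness, they leave it no earlier than $t(B+mZ)(0)$. If $\varepsilon'$ and their masses are small enough, they leave it no later than $t(B+mZ)(0)+\gamma/(2D)$. By compactness, one choice works for all $Z\in\mathcal K$.

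Put $s_j:=\tau+\gamma/2+j\gamma/(2D)$. Give the $j$th demand the format $(0,s_{j-1},s_j)$ at the head of the arc, and send it through a lens to an inverter of its own, followed by a copier. The meter thus delivers $D$ standard signals, and it satisfies (B1) and (B2) for the same reasons as above. Define $\xi$ by $t(B+mZ)(0)=\tau+\gamma/2+\xi\gamma/(2D)$, so that $\pi(Z)=[\xi/D]_0^1$. The $j$th output is $1$ if $j\le\xi$, and it is $0$ if $j\ge\xi+2$. Therefore
\begin{equation}\label{eq:meter}
\text{any $D$ bits that agree with the determined outputs have an average within $2/D$ of $\pi(Z)$.}
\end{equation}

\subsection{Brakes}
We now let a signal slow down a route. The important point in the next lemma is that $C_1$ does not depend on $\mu$.

\begin{lemma}\label{lem:brake}
There is a constant $C_1$, and for every $\mu$ there is a constant $C_2$, such that the following holds. For every $L\ge1$, one can build a \emph{brake} in time polynomial in $L$. It consists of a directed path, the \emph{track}, with between $L$ and $L+C_2$ arcs, and of a box. The box has a single input, the \emph{control}, which is standard at time $0$. Each signal that the box sends to the track crosses one arc of it and stops there. If a flow of mass at most $\mu$ enters the track during $[0,1]$ and runs to its end, then:
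\begin{enumerate}
\item[(i)] if the control is $1$, a user entering the track during $[0,1]$ leaves it no earlier than $\beta L$;
\item[(ii)] if the control is $0$, such a user leaves it by time $(1+\eta)L+C_2$;
\item[(iii)] the total time spent in the brake by signals and backgrounds is at most $C_1L+C_2$ if the control is determined, and at most $C_2L$ in any case.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_0$ be a large integer and put $h_j:=h_0+\beta j$. The track begins with a lens that sends $[0,1]$ into $[h_0,h_0+1]$. It continues with arcs $e_0,\dots,e_{L-1}$ of width $1/m$. Let $C$ be the constant of Lemma \ref{lem:long} for $M=\mu m$, and put
\[
\Delta:=\varphi(Nm+\mu m),\qquad c_j:=1+\max\big(0,\ C+\Delta-(\beta-1-\eta)j\big).
\]
There is a $j_0$, independent of $L$, such that $c_j=1$ for $j\ge j_0$. (Within this proof, $c_0$ is the first term of this sequence.) The box delivers $N$ copies of the control to the tail of each $e_j$. They have mass $1$ and the formats $h_j+(J_i^-,J_i^+,c_j)$, for $i\in[N]$.

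\emph{The box.} By Lemmas \ref{lem:lens} and \ref{lem:gates}, for some integer $p$ there is a box, the \emph{relay}, that copies a standard signal at time $0$ into a standard signal at time $p\beta$ and $N$ signals of mass $1$ in the formats $p\beta+(J_i^-,J_i^+,1)$. It does not depend on $\mu$. For $j\ge j_0$, the arc $e_j$ is fed by a relay whose input is at time $h_j-p\beta$. For $j\ge j_0+p$, this input is the standard output of the relay of $e_{j-p}$. It remains to supply the inputs of the first $p$ relays and the signals of the first $j_0$ arcs. If $h_0$ is large enough, one copier followed by lenses does this, and its size is independent of $L$.

\emph{Control $1$.} We claim that the through flow, and any user who enters the track during $[0,1]$, reach $e_j$ no earlier than $h_j$. This is true for $j=0$. If it is true for $j$, the inflow of $e_j$ before $h_j$, divided by the width, consists of a mass $m$ in each interval $h_j+J_i$. Up to translation, it is within $m$ of $Y^\circ$. By \eqref{eq:pattern}, causality and fifoness, whoever enters $e_j$ from $h_j$ on leaves it no earlier than $h_j+\beta=h_{j+1}$. This proves the claim and (i). The signals enter $e_j$ ahead of the through flow, so they cross it in time at most $\varphi(Nm)$.

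\emph{Control $0$.} If the signals were absent, Lemma \ref{lem:long} would bring everybody to $e_j$ by time
\[
h_0+1+(1+\eta)j+C\le h_j+c_j-\Delta.
\]
The signals enter $e_j$ no earlier than $h_j+c_j$. By causality and induction on $j$, they do not affect the users of the track, which proves (ii). Moreover, they enter at least $\Delta$ after the through flow. By Assumption \ref{a:fin}, they again cross $e_j$ in time at most $\varphi(Nm)$.

\emph{Cost.} Each arc of a relay carries a fixed mass, so the total time spent in a relay is bounded by a constant independent of $\mu$. Let $C_1$ be this constant plus $N\varphi(Nm)$. The initial copier and lenses cost an amount bounded independently of $L$. Whatever the control, the signals cross $e_j$ in time at most $\Delta$. This gives (iii).
\end{proof}

\subsection{Programming a network}
Let $\Gamma$ be a set of at least two \emph{groups}, and let $k\ge2$ and $D\ge1$ be integers. A \emph{reading} is a table $p=(p_{g,r})_{g\in\Gamma,\,r\in[k]}$ with entries in $\{0,1/D,\dots,1\}$. A \emph{program} gives, for each group $g$, a Boolean circuit $\mathcal C_g$ that maps readings to $[k]$ and that does not take the entries $p_{g,1},\dots,p_{g,k}$ as inputs. Given a nonempty list of readings, we say that $g$ \emph{elects} $r$ if $\mathcal C_g(p)=r$ for a fraction at least $1-1/(4k)$ of the list.

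\begin{proposition}\label{prop:prog}
For every $k\ge2$, there are an integer $\mu$ and a number $\zeta\in(0,\eta]$ such that the following holds for every fixed $D$. From a program, one can build in polynomial time an integer $L\ge1/\eta$ and an instance with widths in a fixed finite set. Each group is an origin-destination pair with demand $\mu U$. It has exactly $k$ routes, each with between $L$ and $(1+\eta)L$ arcs. All other users are captive.

Consider any assignment, and let $\mu Z_{g,r}$ be the flow on route $r$ of group $g$. There is a nonempty list of readings $p$, each satisfying $|p_{g,r}-\pi(Z_{g,r})|\le2/D$ for all $g$ and $r$, with the following properties. Call a route \emph{fast} if its travel time is at most $(1+2\eta)L$ for all departure times in $J$, and \emph{slow} if it is at least $\beta L$ for all of them.
\begin{enumerate}
\item[(i)] Every group has a fast route.
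\item[(ii)] If a group elects a route, this route is fast and its other routes are slow.
\item[(iii)] If a fraction at least $1-\zeta$ of the groups elect a route, the total travel time of the captive users is at most $\eta W$, where $W:=|\Gamma|\mu L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\mu\ge3kC_1/\eta$, and then $\zeta:=\min(\eta,\ \eta\mu/(3kC_2))$.

\emph{Construction.} Each group has its own origin and destination, joined by $k$ internally disjoint paths. Each path consists of the arc of a meter, a chain of lenses, and the track of a brake. The meters deliver $S:=|\Gamma|kD$ signals. Let $P$ be the least power of two larger than $4kS$. Send each of the $S$ signals into a complete binary tree of \textsc{Purify} boxes with $P$ leaves. In each tree, at most one leaf is undetermined, and all leaves have the value of the root if the root is determined.

For $i\in[P]$, the $i$th \emph{sample} consists of the $i$th leaves of the $S$ trees. For each sample and each group $g$, lay out a circuit that takes copies of the signals of the sample coming from the other groups. It averages the $D$ bits of each meter, applies $\mathcal C_g$, and outputs $k$ bits that indicate the result. We call the result a \emph{vote}. For each $g$ and $r$, a sorting network made of \textsc{And} and \textsc{Or} gates tests whether $r$ has received at least $P/(2k)$ votes. The negation of the answer is the control of the brake on route $r$ of $g$.

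We deliver all controls at a common time $T_0$, which is polynomially bounded, and we translate the brakes by $T_0$. The lenses on each path bring all users who depart during $J$ to the track during $[T_0,T_0+1]$. One lens after the meter and repeated translates of a second lens suffice, if the common duration of the pieces has been chosen large enough. The whole instance is made of translates of finitely many fixed pieces, and only the brakes depend on $L$.

\emph{Routes.} The graph is acyclic. A path that reaches a track can only follow it towards the destination of its group. Together with (B1) and (B2), this shows that signals and backgrounds are captive. A path from the origin of $g$ that leaves the $k$ intended paths enters the boxes through a meter of $g$. No sequence of boxes leads from such a meter to a brake of $g$, because $\mathcal C_g$ does not use the entries of $g$. So this path cannot reach the destination of $g$, and $g$ has exactly $k$ routes.

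\emph{Travel times.} Call a sample \emph{clean} if all its signals are determined. At most $S<P/(4k)$ samples are not clean. Our list consists of the readings given by the clean samples. They have the required accuracy by \eqref{eq:meter}, and the votes of these samples are computed correctly.

By Lemma \ref{lem:brake}, if $L$ exceeds a suitable polynomial, the routes have the stated numbers of arcs, a route with control $0$ is fast, and a route with control $1$ is slow. At least $P/2$ samples are clean, so each group has a route that gets at least $P/(2k)$ votes from clean samples. Its control is $0$ by (M), which proves (i). Suppose that $g$ elects $r$, and let $r'\ne r$. The samples that vote for $r'$ or are not clean number fewer than $P/(4k)+P/(4k)$. By (M), the control of $r'$ is $1$. The fast route must then be $r$, which proves (ii).

All controls of a group that elects a route are determined. Under the hypothesis of (iii), the captive users thus spend at most $|\Gamma|k(C_1L+C_2+\zeta C_2L)$ in the brakes. Elsewhere they spend a polynomially bounded amount, independent of $L$. The terms proportional to $L$ add up to at most $2\eta W/3$. The others are at most $\eta W/3$ when $L$ exceeds a suitable polynomial.
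\end{proof}

\section{Hardness of approaching an equilibrium}\label{sec:hard}

\subsection{Breaking ties}
We would like each group to elect a route of low presence. A rule such as ``take the first route of low presence'' fails when the presences are borderline, because the readings then disagree. No continuous map can push almost all borderline values to one side or the other while leaving the extreme values in place. The next lemma gives a Lipschitz map that does so, except at points that are hard to find.

\begin{lemma}\label{lem:round}
For every $\theta\in(0,1)$, there are constants $d,q,K$ with the following property. Let $f$ be as in Theorem \ref{thm:rub}, and put $\Omega:=([n]\times\{-1,1\})^d$. There are maps
\[
\Phi:[-1,1]^\Omega\to[-1,1]^\Omega\qquad\text{and}\qquad z^1,\dots,z^q:[-1,1]^\Omega\to[0,1]^n,
\]
which are $K$-Lipschitz for $\|\cdot\|_2$ and computable in polynomial time with inverse polynomial accuracy, such that for every $x$:
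\begin{enumerate}
\item[(i)] $\Phi(x)_\omega=x_\omega$ whenever $x_\omega=\pm1$;
\item[(ii)] if $\|f(z^l(x))-z^l(x)\|_2>\varepsilon_0/2$ for all $l\in[q]$, then $\E(1-\Phi(x)^2)\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a linear map $\sfA:\R^n\to\R^\Omega$ by
\[
(\sfA u)_\omega:=\frac1d\sum_{j=1}^d\xi_ju_{i_j}\qquad\text{for }\omega=((i_1,\xi_1),\dots,(i_d,\xi_d)).
\]
It has norm at most $1$, both for $\|\cdot\|_2$ and for the supremum norm. Let $\sfA^*$ be its adjoint for the averaged inner products.

Let $u\in[-1,1]^n$ satisfy $\|u\|_2>\varepsilon_0/2$. A fraction at least $3\varepsilon_0^2/16$ of its coordinates have $|u_i|\ge\varepsilon_0/4$. For a uniform $\omega$, at least $\varepsilon_0^2d/8$ of the indices $i_j$ are of this kind, with a probability that tends to $1$ as $d\to\infty$, uniformly in $n$ and $u$. Apply Theorem \ref{thm:erd} to their signs, conditionally on everything else. We can thus fix $d$ so that, for all such $u$,
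\begin{equation}\label{eq:anti}
|(\sfA u)_\omega|\ge\frac{\varepsilon_0}{4d}\qquad\text{outside a fraction at most $\theta/8$ of }\Omega.
\end{equation}
Choose a rational $\kappa\in(0,\theta/2]$ with
\[
2\kappa\le\frac14\cdot\frac\theta8\Big(\frac\theta4\Big)^2\Big(\frac{\varepsilon_0}{4d}\Big)^2.
\]
One \emph{step} transforms $x\in[-1,1]^\Omega$ into $x'$ as follows:
\[
v:=1-x^2,\qquad y:=\sfA^*(xv),\qquad z_i:=\Big[\frac12-\frac{y_i}{2\kappa}\Big]_0^1,\qquad u:=f(z)-z,\qquad x':=x+\frac12\,v\,\sfA u.
\]
Since $|\sfA u|\le1$ and $v/2\le1-|x|$, the vector $x'$ lies in the cube, and coordinates equal to $\pm1$ do not move. Let $\Phi$ consist of $q:=\lceil1/\kappa\rceil+1$ steps, and let $z^l$ be the point $z$ of the $l$th step. Property (i) is clear, and so is computability. All products involve vectors bounded by $1$, so the Lipschitz constants are bounded independently of $n$ and $f$.

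For (ii), we compute
\[
\E x'^2-\E x^2=\E(yu)+\tfrac14\,\E\big(v^2(\sfA u)^2\big).
\]
If $y_i\ge\kappa$, then $z_i=0$ and $u_i\ge0$. If $y_i\le-\kappa$, then $z_i=1$ and $u_i\le0$. In all cases $y_iu_i\ge-\kappa$. So a step never increases $\E v$ by more than $\kappa$.

Suppose that $\E v\ge\theta/2$. Then $v\ge\theta/4$ on a fraction at least $\theta/4$ of $\Omega$. By the hypothesis of (ii), inequality \eqref{eq:anti} applies, and it gives $\frac14\E(v^2(\sfA u)^2)\ge2\kappa$. The step then decreases $\E v$ by at least $\kappa$. Consequently $\E v$ falls below $\theta/2$ within $q$ steps, and afterwards it never exceeds $\theta/2+\kappa\le\theta$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose rationals $\beta\in(\alpha,\rho)$ and $\eta>0$ such that
\begin{equation}\label{eq:eta}
(1-4\eta)\beta>\alpha(1+3\eta)\qquad\text{and}\qquad9\eta<\delta.
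\end{equation}
Take $k_0$ from \eqref{eq:pi}, put $k:=\lceil k_0/\eta\rceil$, and take $\mu$ and $\zeta$ from Proposition \ref{prop:prog}. Apply Lemma \ref{lem:round} with $\theta:=\zeta/(4k)$. Finally, choose integers $M$ and $D$ with
\begin{equation}\label{eq:MD}
\frac{2K}{\eta M}\le\frac18\qquad\text{and}\qquad k\Big(\frac{32K}{\eta D}\Big)^2\le\frac{\zeta}{8k}.
\end{equation}
All these constants depend only on the link model, $\alpha$ and $\delta$.

\medskip
\textbf{First step: the instance.} Let $f$ be as in Theorem \ref{thm:rub}. The set of groups is $\Gamma:=\Omega\times[M]$, and we call $\omega$ the \emph{class} of the group $(\omega,i)$. For a table $p\in[0,1]^{\Gamma\times[k]}$ and $r\in[k]$, define vectors $\lambda_r(p)$ and $\Psi_r(p)$ in $[-1,1]^\Omega$ by
\[
\lambda_r(p)_\omega:=\Big[\frac{2}{\eta M}\sum_{i=1}^Mp_{(\omega,i),r}-3\Big]_{-1}^{1},\qquad\Psi_r(p):=\Phi(\lambda_r(p)).
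\]
Thus $\lambda_r(p)_\omega$ is $-1$ if the average over the class is at most $\eta$, and it is $1$ if this average is at least $2\eta$.

The circuit of a group $g$ of class $\omega$ replaces the entries of $g$ by $0$, and computes the coordinate $\omega$ of each $\Psi_r$ within $1/8$. It outputs the least $r$ for which the computed number is negative, or $1$ if there is none. The replacement changes only one coordinate of $\lambda_r$, by at most $2/(\eta M)$. The map $\Phi$ is also $K$-Lipschitz for the unnormalized Euclidean norm, so by \eqref{eq:MD} no coordinate of $\Psi_r$ changes by more than $1/8$. The computed number is therefore within $1/4$ of $\Psi_r(p)_\omega$.

Proposition \ref{prop:prog} turns this program into an instance, in polynomial time. Let $\X$ be a step assignment of this instance, and let $p^*$ be the table of the presences $\pi(Z_{g,r})$. The $kq$ points $z^l(\lambda_r(p^*))$ are called \emph{candidates}. In the next two steps we assume that
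\begin{equation}\label{eq:nofix}
\|f(z)-z\|_2>\varepsilon_0/2\quad\text{for every candidate }z,
\end{equation}
and we show that $\X$ satisfies neither (a) nor (b).

\medskip
\textbf{Second step: most groups elect a route that is hardly used.} By Lemma \ref{lem:round}(ii), outside a fraction at most $4k\theta/3=\zeta/3$ of the classes,
\begin{equation}\label{eq:clear}
|\Psi_r(p^*)_\omega|\ge1/2\quad\text{for all }r.
\end{equation}
Let $p$ be a reading in the list of Proposition \ref{prop:prog}. We have $\|\Psi_r(p)-\Psi_r(p^*)\|_2\le4K/(\eta D)$. By Chebyshev's inequality and \eqref{eq:MD}, outside a fraction at most $\zeta/(8k)$ of the classes,
\begin{equation}\label{eq:close}
|\Psi_r(p)_\omega-\Psi_r(p^*)_\omega|\le1/8\quad\text{for all }r.
\end{equation}
Call a class \emph{good} if it satisfies \eqref{eq:clear}, and if it satisfies \eqref{eq:close} for a fraction at least $1-1/(4k)$ of the list. By Markov's inequality, the second condition fails for a fraction at most $\zeta/2$ of the classes. So a fraction at least $1-\zeta$ of the classes are good.

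Let $\omega$ be good. For each group we have $\sum_r|Z_{g,r}|=1$, and \eqref{eq:pi} gives $\sum_r\pi(Z_{g,r})\le k_0\le\eta k$. Hence some route has an average presence at most $\eta$ in the class $\omega$. For this route $\lambda_r(p^*)_\omega=-1$, and so $\Psi_r(p^*)_\omega=-1$ by Lemma \ref{lem:round}(i). We may therefore define $r(\omega)$ as the least $r$ with $\Psi_r(p^*)_\omega<0$. Whenever \eqref{eq:clear} and \eqref{eq:close} hold, the circuits of the class find the signs of all the $\Psi_r(p^*)_\omega$ correctly. All groups of the class thus elect $r(\omega)$.

By Lemma \ref{lem:round}(i) again, $\lambda_{r(\omega)}(p^*)_\omega\ne1$. So the average presence of $r(\omega)$ in the class is below $2\eta$. By \eqref{eq:pi}, a fraction less than $2\eta$ of the groups of the class send a share $\eta$ or more on this route. Altogether, a fraction at most $3\eta$ of the users of the class take the elected route.

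\medskip
\textbf{Third step: the gap.} By Proposition \ref{prop:prog}(ii), a fraction at least $(1-\zeta)(1-3\eta)\ge1-4\eta$ of the users of the groups are on slow routes. With parts (i) and (iii) of that proposition, we obtain
\[
\TT(\X)\ge(1-4\eta)\beta W\qquad\text{and}\qquad\SP(\X)\le(1+2\eta)W+\eta W.
\]
By \eqref{eq:eta}, property (a) fails.

A user on a slow route is not $\alpha$-satisfied, since $\beta>\alpha(1+2\eta)$. The mileage of the captive users is at most their total travel time. The $\alpha$-satisfied users thus have a mileage at most $4\eta(1+\eta)W+\eta W\le9\eta W$, while the total mileage is at least $W$. By \eqref{eq:eta}, property (b) fails too.

\medskip
\textbf{Fourth step: decoding.} Suppose that $\X$ satisfies (a) or (b). Then \eqref{eq:nofix} is false, so some candidate has $\|f(z)-z\|_2\le\varepsilon_0/2$. The Lipschitz constants of $f$, of the $z^l$ and of the $\lambda_r$ do not depend on the instance. It is therefore enough to know each entry of $p^*$ within a fixed small error. We can then approximate all the candidates, test them, and return one with $\|f(z)-z\|_2\le\varepsilon_0$.

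The function $\pi$ is uniformly continuous on $\mathcal K$. A flow in $\mathcal K$ is determined, up to any fixed distance, by rounded values of its cumulative mass at finitely many points of $J$. So a fixed finite table gives $\pi(Z_{g,r})$ with the required accuracy, and the decoding takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
For $\alpha<1$, take $\X'=\X$ in Proposition \ref{prop:ex}. Otherwise, choose rationals $\alpha<\alpha'<\beta<\rho$, and a rational $\eta\in(0,1)$ with $(1+2\eta)\alpha'<\beta$ and $\alpha'-\eta>\alpha(1+3\eta)$. Apply Proposition \ref{prop:prog} with two groups, $k=2$ and $D=5$. The circuit of each group outputs $1$ if the entry of the other group for route $1$ exceeds $1/2$, and outputs $2$ otherwise.

In the second route of each group, insert $\lfloor(\alpha'-1)L\rfloor$ arcs between the brake and the destination, with a width $w$ such that $\varphi(\mu/w)\le1+\eta$. This changes nothing upstream.

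Let $\X$ send both groups on route $1$. The presences on this route are $1$, so both groups elect it. Thus $\X$ is an equilibrium, and $\TT(\X)\le(1+3\eta)W$. Let $\X'$ send both groups on route $2$. The presences on route $1$ are now $0$, so both groups elect route $2$. With the inserted arcs, it takes at most $(1+2\eta)\alpha'L<\beta L$, while route $1$ is slow. Thus $\X'$ is an equilibrium too. Route $2$ has at least $\alpha'L-1\ge(\alpha'-\eta)L$ arcs, so $\TT(\X')\ge(\alpha'-\eta)W>\alpha\,\TT(\X)$.
\end{proof}

\section{Applications to the classical link models}\label{sec:appl}

We check Assumptions \ref{a:cont}--\ref{a:stat} for two families of models and compute their congestion ratios. This proves Corollary \ref{cor}.

\subsection{Bottleneck and kinematic wave travel times}
Let $\varphi$ be continuous and strictly increasing, with $\varphi(0)=1$, and put
\begin{equation}\label{eq:lax}
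H(Y)(h):=\max_{s\le h}\big(s+\varphi(Y[s,h])\big).
\end{equation}
For $\varphi(x)=1+x/\nu$, this is Vickrey's bottleneck with capacity $\nu$ \cite{Vic}, the point queue model of Nash flows over time \cite{KS,CCL}.

Consider next a Lighthill--Whitham--Richards road of length $\ell$, with a concave flux function $F$ of finite capacity, normalized by $F'(0)=\ell$. Users who cannot enter wait in a queue at the entrance, as in \cite{BH}. By the Lax--Hopf formula, the exit times are given by \eqref{eq:lax} with
\[
\varphi(x)=\inf_{\varrho\,:\,F(\varrho)>0}\frac{x+\ell\varrho}{F(\varrho)}.
\]
This is the time that a standing queue of mass $x$ needs to clear an empty road.

\begin{proposition}
Formula \eqref{eq:lax} defines a link model with $\rho=\sup\varphi$.
\end{proposition}

\begin{proof}
Only the values $s\in[h-\varphi(|Y|),h]$ matter in the maximum. This gives the continuity of $H(Y)$ and Assumption \ref{a:fin}. Assumption \ref{a:cont} follows from $|Y[s,h]-Y'[s,h]|\le2\|Y-Y'\|$. For Assumption \ref{a:fifo}, use a maximizer for $h$ in the formula for $h'>h$. Causality and stationarity are immediate. Finally $t\le\sup\varphi$, and a mass $x$ entering in a very short interval produces a travel time close to $\varphi(x)$.
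\end{proof}

In the two examples above $\varphi$ is unbounded, so $\rho=+\infty$. Bounded functions $\varphi$ show that every finite threshold $\rho>1$ occurs as well.

\subsection{Arc performance travel times}
In the linear model of Friesz et al.\ \cite{FBSTW}, the travel time is $1$ plus $b>0$ times the volume on the arc:
\begin{equation}\label{eq:lin}
H(Y)(h)=h+1+b\big(Y(-\infty,h]-G(h)\big),\qquad G(h):=Y\{s:H(Y)(s)\le h\}.
\end{equation}

\begin{proposition}
Equations \eqref{eq:lin} define a link model with $\rho=+\infty$.
\end{proposition}

\begin{proof}
We use the usual induction over unit intervals, starting before the support of $Y$. The restriction of $H(Y)$ to $(-\infty,n]$ determines $G$, and hence $H(Y)$, on $(-\infty,n+1]$. Suppose that $H(Y)(h')-H(Y)(h)\ge b\,Y[h,h']$ for $h<h'\le n$. Then $G$ is $1/b$-Lipschitz on $(-\infty,n+1]$, and \eqref{eq:lin} extends the inequality to $h'\le n+1$. This proves fifoness and the continuity of $H(Y)$.

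Let $Y'$ be another flow, with cumulative outflow $G'$. Before the support of $Y$, we have $|H(Y')-H(Y)|\le b\|Y'-Y\|$. If $|H(Y')-H(Y)|\le\epsilon$ on $(-\infty,n]$, then $|G'-G|\le\epsilon/b+\|Y'-Y\|$ on $(-\infty,n+1]$. Hence $|H(Y')-H(Y)|\le\epsilon+2b\|Y'-Y\|$ there, which proves Assumption \ref{a:cont}.

Assumption \ref{a:fin} holds with $\varphi(x)=1+bx$, and causality and stationarity are immediate. A mass $x$ entering within one unit of time produces the travel time $1+bx$, so $\rho=+\infty$.
\end{proof}

\subsection{Further remarks}
Fixed departure times are a special case of the utility functions of \cite{MW}, so the lower bound also applies to algorithms for that more general demand model. It applies as well to any day-to-day adjustment process whose steps can be computed in polynomial time: if PPAD is intractable, no such process reaches a fixed gap below $\rho-1$ within polynomially many days on all instances.

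Theorem \ref{thm:main} is a worst-case statement, and its constants are large. Its instances have polynomially many origin-destination pairs. Their captive users are negligible in travel time and in mileage, but not in number. We do not know the threshold for a bounded number of pairs, or for planar networks. Models with spillback, in which an arc depends on its downstream neighbors, lie outside our assumptions.

\end{document}
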